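\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Irrationality measures for three $q$-series]
{A short proof of irrationality measures\\ for three $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Koizumi--Yokoi on the
irrationality measures of Ramanujan's theta function $\psi(r)$, the series
$\Delta(r)=\sum_{m\geq0}d(2m+1)r^m$, and the generating function $B_4(r)$
for $4$-regular partitions, at $r=x^{-1}$ with $x\in\mathbb Z$ and
$|x|\geq2$. We expand one polynomial to treat $\psi$ and $B_4$ together, and
one rational function to treat $\Delta$. No recurrence or computer algebra
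is needed. The same proof lowers their bounds $18/7$,
$18\pi^2/(7\pi^2-24)$, and $3$ to $2.4201\ldots$, $3.8901\ldots$, and
$2.6180\ldots$, respectively.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

Put $(u;q)_m:=\prod_{j=0}^{m-1}(1-uq^j)$, where $m=\infty$ is allowed if
$|q|<1$. This paper concerns the functions
\[
\psi(r):=\sum_{m=0}^\infty r^{m(m+1)/2},\qquad
\Delta(r):=\sum_{l=0}^\infty\frac{r^l}{1-r^{2l+1}},\qquad
B_4(r):=\frac{(r^4;r^4)_\infty}{(r;r)_\infty}
\]
on $|r|<1$. The coefficient of $r^m$ in $\Delta$ is the number $d(2m+1)$ of
divisors of $2m+1$. In $B_4$ it is the number of partitions of $m$ into
parts not divisible by $4$.

The irrationality measure $\mu(\xi)$ of an irrational number $\xi$ is the
supremum of the exponents $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely
many solutions in integers $p$ and $q>0$.
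Koizumi--Yokoi~\cite{KY26} proved that, for all integers $x$ with $|x|\geq2$,
the three values at $x^{-1}$ are irrational and satisfy
\begin{equation}\label{eq:KY}
\mu\bigl(\psi(x^{-1})\bigr)\leq\frac{18}7,\qquad
\mu\bigl(\Delta(x^{-1})\bigr)\leq\frac{18\pi^2}{7\pi^2-24},\qquad
\mu\bigl(B_4(x^{-1})\bigr)\leq3.
\end{equation}
Their proof extends the $q$-WZ method of
Amdeberhan--Zeilberger~\cite{AZ98}. It relies on a second-order recurrence
found and certified in Maple, on the Casoratian of that recurrence, and, for
$\psi$ and $B_4$, on a parameter symmetry also checked in Maple. The
denominators are then analyzed separately for each function.

\subsection{The two series}

Let $r=x^{-1}$, $N\geq n$, and $\varepsilon=\pm1$. We replace these steps by
a direct study of the two series
\begin{equation}\label{eq:two-series}
\sum_{m=0}^\infty (r^m;x)_N\,\frac{(\varepsilon r^{2n+1})^m}{(r^2;r^2)_m},
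\qquad
\sum_{l=0}^\infty
\frac{x^{l+1}\prod_{i=0}^{n-1}(x^{2i}-x^{2l})}
{x^{2lN}\prod_{k=N-n}^{N}(x^{2k+2l+1}-1)}.
\end{equation}
Each begins with a run of zero terms, and its first nonzero term determines
its size.

In the first series, the factor $(r^m;x)_N$ moves in steps of $x$, whereas
the denominator moves in steps of $x^2$. When the factor is multiplied out,
the even and odd powers of $r^m$ therefore contribute rational multiples of
two different infinite products. The quotient of these products is $\psi(r)$
for $\varepsilon=1$ and $B_4(-r)$ for $\varepsilon=-1$. Partial fractions turn
the second series into a linear form in $1$ and $\Delta(r)$. In both cases
the denominators can be read off term by term.

\subsection{Main irrationality results}

\begin{theorem}\label{thm:main}
Let $x\in\mathbb Z$ and $|x|\geq2$. Then $\psi(x^{-1})$, $\Delta(x^{-1})$,
and $B_4(x^{-1})$ are irrational, and the bounds \eqref{eq:KY} hold. More
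precisely,
\begin{align*}
\mu\bigl(\psi(x^{-1})\bigr)&\leq\frac{17+\sqrt{145}}{12}=2.4201\ldots,\\
\mu\bigl(\Delta(x^{-1})\bigr)&\leq\frac{675\pi^2}{272\pi^2-972}=3.8901\ldots,\\
\mu\bigl(B_4(x^{-1})\bigr)&\leq\frac{3+\sqrt5}2=2.6180\ldots.
\end{align*}
\end{theorem}

The bounds \eqref{eq:KY} come from taking $N=2n$ in the first series and
$N=n$ in the second. The sharper ones require only a different ratio $N/n$.

\subsection{Earlier constructions}

The first series in \eqref{eq:two-series} is modeled on Zudilin's
proof~\cite{Zud07} of Bundschuh's estimate~\cite{Bun74} for the Tschakaloff
series. That proof, which credits ideas of Gutnik and Nesterenko, already
uses a polynomial factor to remove the initial terms, together with an
optimized shift. What we add is its application to Euler's series with two
different bases. The rational function in the second series is of the kind
that appears in Borwein's contour integrals for Lambert series~\cite{Bor92};
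see also Bundschuh--Zudilin~\cite{BZ08}. The cyclotomic products in
Lemma~\ref{lem:cyclotomic} are those of \cite{KY26}, and the tools in
Section~\ref{sec:tools} are standard.

We prove all of these tools below. Apart from elementary properties of
cyclotomic polynomials, we quote only two classical identities of Euler and
Gauss and the integrality of the Gaussian binomial coefficients.

\subsection{Summary of results}

The table lists the upper bounds, all valid for every integer $x$ with
$|x|\geq2$.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Target & Before \cite{KY26} & Bound in \cite{KY26} & Bound in this paper\\
\midrule
$\psi(x^{-1})$   & $2.6180\ldots$ & $2.5714\ldots$ & $2.4201\ldots$\\
$\Delta(x^{-1})$ & $6$            & $3.9402\ldots$ & $3.8901\ldots$\\
$B_4(x^{-1})$    & $5.4494\ldots$ & $3$            & $2.6180\ldots$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:tools} collects three lemmas. We prove
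Theorem~\ref{thm:main} for $\psi$ and $B_4$ in Section~\ref{sec:products},
and for $\Delta$ in Section~\ref{sec:delta}.

\section{Tools for irrationality proofs}\label{sec:tools}

From now on, $x$ is a fixed integer with $|x|\geq2$, and
\[
r:=x^{-1},\qquad \rho:=|x|.
\]
Constants implied by $O$, $\ll$, and $\asymp$ depend only on $x$ and on the
parameter $\tau$ introduced later.

\subsection{Estimates for products and sums}

\begin{lemma}\label{lem:size}
\leavevmode
\begin{enumerate}
\item[(i)] Uniformly over all finite sets $\mathcal E$ of positive integers
and all choices of signs, $\prod_{e\in\mathcal E}(1\pm r^e)^{\pm1}\asymp1$.
In particular,
$\prod_{e\in\mathcal E}|x^e-1|\asymp\rho^{\sum_{e\in\mathcal E}e}$.
\item[(ii)] If $|t_m|\asymp K\theta^m$ uniformly for $m\geq m_0$, and
$\theta>0$ is small enough in terms of the implied constants, then
$\bigl|\sum_{m\geq m_0}t_m\bigr|\asymp K\theta^{m_0}$.
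\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the convergence of
$\sum_{e\geq1}|\log(1\pm\rho^{-e})|$. In (ii), the terms with $m>m_0$
contribute $O(K\theta^{m_0+1})$.
\end{proof}

\subsection{Common cyclotomic factors}

With $\Phi_d$ the $d$th cyclotomic polynomial, define the nonzero integers
\[
V(y):=\prod_{\substack{d\leq y\\ d\text{ odd}}}\Phi_d(x)\quad(y\geq1),
\qquad
C_n:=\prod_{j=1}^nV(n/j)=\prod_{d\text{ odd}}\Phi_d(x)^{\lfloor n/d\rfloor}.
\]

\begin{lemma}\label{lem:cyclotomic}
\leavevmode
\begin{enumerate}
\item[(i)] If $d\leq y$ is odd, then $x^d-1$ divides $V(y)$. If $u\geq1$ and
$m\geq n$ are integers, then $C_n$ divides $(x^u;x^2)_m$.
\item[(ii)] We have $\log_\rho|V(y)|=2y^2/\pi^2+O(y\log2y)$ and
$\log_\rho|C_n|=n^2/3+o(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $x^e-1=\prod_{d\mid e}\Phi_d(x)$, since an odd $d$
divides at least $\lfloor n/d\rfloor$ of the numbers $u,u+2,\dots,u+2(m-1)$.

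For (ii), let $\operatorname{mob}$ be the M\"obius function. The formula
$\Phi_d(x)=\prod_{e\mid d}(x^e-1)^{\operatorname{mob}(d/e)}$ and
Lemma~\ref{lem:size}(i) give $\log_\rho|\Phi_d(x)|=\varphi(d)+O(1)$.
Moreover,
\[
\sum_{\substack{d\leq y\\ d\text{ odd}}}\varphi(d)
=\sum_{\substack{a\leq y\\ a\text{ odd}}}\operatorname{mob}(a)
\sum_{\substack{b\leq y/a\\ b\text{ odd}}}b
=\sum_{\substack{a\leq y\\ a\text{ odd}}}\operatorname{mob}(a)
\Bigl(\frac{y^2}{4a^2}+O\Bigl(\frac ya\Bigr)\Bigr)
=\frac{2y^2}{\pi^2}+O(y\log2y),
\]
because $\sum_{a\text{ odd}}\operatorname{mob}(a)a^{-2}=8/\pi^2$. This proves
the first estimate. Summing it over $y=n/j$ for $1\leq j\leq n$ and using
$\sum_{j\geq1}j^{-2}=\pi^2/6$ proves the second.
\end{proof}

\subsection{A criterion for the irrationality measure}

The following form of the usual criterion assumes a two-sided estimate for
the error, so it needs no determinant condition.

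\begin{lemma}\label{lem:measure}
Let $\xi\in\mathbb R$, and let $a_n,b_n,D_n$ be rational numbers with
$D_na_n,D_nb_n\in\mathbb Z$. Suppose that
\[
|b_n|\leq\rho^{\kappa n^2+o(n^2)},\qquad
|b_n\xi-a_n|=\rho^{-\lambda n^2+o(n^2)},\qquad
|D_n|=\rho^{\delta n^2+o(n^2)},
\]
where $\kappa>0$ and $\lambda>\delta>0$. Then $\xi$ is irrational and
$\mu(\xi)\leq(\kappa+\lambda)/(\lambda-\delta)$.
\end{lemma}

\begin{proof}
Put $\ell_n:=|D_n(b_n\xi-a_n)|=\rho^{-(\lambda-\delta)n^2+o(n^2)}$, and
discard finitely many indices so that every $\ell_n$ is positive. If $\xi$
were rational with denominator $q$, the positive integers $q\ell_n$ would
tend to $0$. Hence $\xi$ is irrational.

Given integers $p,q$ with $q$ large, let $n$ be the least index with
$\ell_n\leq1/(2q)$. Then $n\to\infty$ as $q\to\infty$, and
$\ell_n\leq1/(2q)<\ell_{n-1}$ gives $\rho^{n^2}=q^{1/(\lambda-\delta)+o(1)}$.
The number $D_n(b_np/q-a_n)$ either vanishes or has absolute value at least
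$1/q\geq2\ell_n$. In both cases $|D_nb_n|\,|\xi-p/q|\geq\ell_n$. Therefore,
uniformly in $p$,
\[
\Bigl|\xi-\frac pq\Bigr|\geq\frac{|b_n\xi-a_n|}{|b_n|}
\geq\rho^{-(\kappa+\lambda)n^2+o(n^2)}
=q^{-(\kappa+\lambda)/(\lambda-\delta)+o(1)}.\qedhere
\]
\end{proof}

\section{Ramanujan's theta function and $4$-regular partitions}
\label{sec:products}

For $\varepsilon=\pm1$, set
\[
\xi_\varepsilon:=\frac{(\varepsilon r^2;r^2)_\infty}{(\varepsilon r;r^2)_\infty}.
\]
Gauss's identity~\cite[Corollary 2.10]{And76} states that $\xi_1=\psi(r)$.
Splitting $(r;r)_\infty$ into its even and odd factors gives
$B_4(r)=(-r^2;r^2)_\infty/(r;r^2)_\infty$, so $\xi_{-1}=B_4(-r)$. As $x$ may
be replaced by $-x$, the assertions of Theorem~\ref{thm:main} on $\psi$ and
$B_4$ amount to the following.

\begin{theorem}\label{thm:products}
The numbers $\xi_1$ and $\xi_{-1}$ are irrational, and
\[
\mu(\xi_1)\leq\frac{17+\sqrt{145}}{12}<\frac{18}7,\qquad
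\mu(\xi_{-1})\leq\frac{3+\sqrt5}2<3.
\]
\end{theorem}

\subsection{Earlier estimates}

Bundschuh's theorem~\cite{Bun74} yields $\mu(\psi(r))\leq(3+\sqrt5)/2$. The
bound $\mu(B_4(r))\leq3+\sqrt6$ is deduced from a theorem of Rochev in
\cite[Section 6.1]{KY26}. Both numbers are transcendental by Nesterenko's
theorem~\cite{Nes96}. None of these results is used below.

\subsection{Rational approximations}

Euler's identity~\cite[Corollary 2.2]{And76} reads
\[
E(z):=\sum_{m=0}^\infty\frac{z^m}{(r^2;r^2)_m}=\frac1{(z;r^2)_\infty}
\qquad(|z|<1).
\]
Thus $\xi_\varepsilon=E(\varepsilon r)/E(\varepsilon r^2)$. For $k\geq0$, let
$P_k$ be the product of $1-\varepsilon r^e$ over the positive members $e$ of
the sequence $k-1,k-3,\dots$. Since $E(r^2z)=(1-z)E(z)$, we have
\begin{equation}\label{eq:shift}
E(\varepsilon r^{k+1})=
\begin{cases}
P_kE(\varepsilon r),&k\text{ even},\\
P_kE(\varepsilon r^2),&k\text{ odd}.
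\end{cases}
\end{equation}

Fix $\tau\geq2$, put $N:=\lfloor\tau n\rfloor$, and write
\[
W(T):=\prod_{i=0}^{N-1}(1-x^iT)=\sum_{j=0}^Nw_jT^j.
\]
Up to sign, $w_j$ is a sum of products of $j$ distinct members of
$1,x,\dots,x^{N-1}$. Hence
\begin{equation}\label{eq:w}
x^{j(j-1)/2}\mid w_j,\qquad
\sum_{j=0}^N|w_j|\leq\prod_{i=0}^{N-1}(1+\rho^i)\ll\rho^{N^2/2}.
\end{equation}
The first series in \eqref{eq:two-series} is
\begin{equation}\label{eq:L1}
L_n:=\sum_{m=0}^\infty W(r^m)\frac{(\varepsilon r^{2n+1})^m}{(r^2;r^2)_m}
=\sum_{j=0}^Nw_jE(\varepsilon r^{2n+j+1}).
\end{equation}
By \eqref{eq:shift}, we obtain
$L_n/E(\varepsilon r^2)=b_n\xi_\varepsilon-a_n$, where
\[
b_n:=\sum_{j\text{ even}}w_jP_{2n+j},\qquad
a_n:=-\sum_{j\text{ odd}}w_jP_{2n+j}.
\]

\subsection{Estimate of the approximation error}

We have $W(r^m)=0$ for $0\leq m<N$. For $m\geq N$, Lemma~\ref{lem:size}(i)
gives $W(r^m)=\prod_{e=m-N+1}^m(1-r^e)\asymp1$ and $(r^2;r^2)_m\asymp1$, so
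the $m$th term of $L_n$ has absolute value $\asymp\rho^{-(2n+1)m}$. By
Lemma~\ref{lem:size}(ii), $|L_n|\asymp\rho^{-(2n+1)N}$ for large $n$.
Together with $P_k\asymp1$ and \eqref{eq:w}, this shows that
\begin{equation}\label{eq:size1}
|b_n\xi_\varepsilon-a_n|=\rho^{-2\tau n^2+O(n)},\qquad
|b_n|\ll\rho^{\tau^2n^2/2}.
\end{equation}

\subsection{Clearing denominators}

Set
\[
D_n:=
\begin{cases}
x^{2n^2+n}/C_n,&\varepsilon=1,\\
x^{2n^2+n},&\varepsilon=-1.
\end{cases}
\]

\begin{lemma}\label{lem:integral1}
Every $D_nw_jP_{2n+j}$ is an integer, and hence so are $D_na_n$ and $D_nb_n$.
\end{lemma}

\begin{proof}
Let $k=2n+j$. The $\lfloor k/2\rfloor\geq n$ exponents $e$ occurring in $P_k$
have sum $\lfloor k^2/4\rfloor$, so
$x^{\lfloor k^2/4\rfloor}P_k=\prod_e(x^e-\varepsilon)$ is an integer. If
$\varepsilon=1$, it is divisible by $C_n$, by Lemma~\ref{lem:cyclotomic}(i).
In view of \eqref{eq:w}, it remains to see that the integer
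$2n^2+n+j(j-1)/2-\lfloor k^2/4\rfloor$ is nonnegative. This follows from
\[
2n^2+n+\frac{j(j-1)}2-\frac{(2n+j)^2}4=\frac{(j-2n-1)^2-1}4>-1.\qedhere
\]
\end{proof}

\subsection{Irrationality and irrationality measure}

By Lemma~\ref{lem:cyclotomic}(ii), $|D_n|=\rho^{\delta n^2+o(n^2)}$, where
$\delta=5/3$ for $\varepsilon=1$ and $\delta=2$ for $\varepsilon=-1$. In view
of \eqref{eq:size1}, Lemma~\ref{lem:measure} applies with $\kappa=\tau^2/2$
and $\lambda=2\tau$. Thus $\xi_\varepsilon$ is irrational and
\[
\mu(\xi_\varepsilon)\leq\frac{\tau(\tau+4)}{4\tau-2\delta}.
\]
For $\tau=2$, the right-hand side equals $18/7$ if $\varepsilon=1$ and $3$ if
$\varepsilon=-1$, as in \eqref{eq:KY}. When $\tau^2=\delta(\tau+2)$, it equals
$1+\tau/2$. Taking $\tau=(5+\sqrt{145})/6$ and $\tau=1+\sqrt5$, respectively,
proves Theorem~\ref{thm:products}.\qed

\begin{remark}
Cyclotomic polynomials are not used for $B_4$, and they can also be avoided
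for $\psi$ if one only wants \eqref{eq:KY}. Indeed, the product of $x^e-1$
over odd $e\leq n$ divides both $(x;x^2)_n$ and $(x^2;x^2)_n$, factor by
factor. Using it in place of $C_n$ gives $\delta=7/4$, and $\tau=3$ then
yields $\mu(\psi(r))\leq42/17<18/7$.
\end{remark}

\section{The divisor function on odd integers}\label{sec:delta}

In terms of $x$, the remaining number is
\[
\Delta(r)=\sum_{l=0}^\infty\frac{x^{l+1}}{x^{2l+1}-1}.
\]

\begin{theorem}\label{thm:delta}
The number $\Delta(r)$ is irrational, and
\[
\mu\bigl(\Delta(r)\bigr)\leq\frac{675\pi^2}{272\pi^2-972}
<\frac{18\pi^2}{7\pi^2-24}.
\]
\end{theorem}

\subsection{Earlier estimates}

The bound $\mu(\Delta(r))\leq6$ follows from the work of
Bundschuh--Zudilin~\cite{BZ08} on generalized $q$-logarithms. When $N=n$, the
coefficients $b(n,k)$ and the factor $D_n$ below agree with those of
\cite[Section 5]{KY26}, the latter up to sign. There the error is obtained
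from the recurrence, and the integrality of the numerator requires the
transformation of a double sum. Here both follow from the shape of one
rational function.

\subsection{Rational approximations}

Fix $\tau\in[1,9/8]$, and put $N:=\lfloor\tau n\rfloor$ and $s:=N-n\geq0$.
The second series in \eqref{eq:two-series} is
\[
L_n:=\sum_{l=0}^\infty x^{l+1}R(x^{2l}),\qquad
R(T):=\frac{\prod_{i=0}^{n-1}(x^{2i}-T)}{T^N\prod_{k=s}^N(x^{2k+1}T-1)}.
\]
Since $R$ vanishes at infinity, its partial fraction decomposition has the
form
\begin{equation}\label{eq:partial}
R(T)=\sum_{m=1}^N\frac{c_m}{T^m}+\sum_{k=s}^N\frac{x^k\,b(n,k)}{x^{2k+1}T-1}.
\end{equation}
The $c_m$ are integers: they are Taylor coefficients at $0$ of $T^NR(T)$,
which is a quotient of integer polynomials whose denominator has constant
term $\pm1$. Multiplying \eqref{eq:partial} by $x^{2k+1}T-1$ and setting
$T=x^{-2k-1}$ gives
\[
x^k\,b(n,k)=
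\frac{x^{s(2k+1)}\prod_{i=0}^{n-1}(x^{2i+2k+1}-1)}
{\prod_{i=1}^{k-s}(x^{-2i}-1)\prod_{i=1}^{N-k}(x^{2i}-1)},
\]
that is,
\begin{equation}\label{eq:b}
b(n,k)=(-1)^{k-s}x^{k^2+s^2}
\frac{(x^{2k+1};x^2)_n}{(x^2;x^2)_{k-s}(x^2;x^2)_{N-k}}.
\end{equation}

Now substitute \eqref{eq:partial} into $L_n$. Each pole at $0$ produces a
geometric series, and each simple pole produces a tail of $\Delta(r)$. We
find $L_n=b_n\Delta(r)-a_n$, where
\begin{equation}\label{eq:ab}
b_n:=\sum_{k=s}^Nb(n,k),\qquad
a_n:=\sum_{k=s}^Nb(n,k)\sum_{l=0}^{k-1}\frac{x^{l+1}}{x^{2l+1}-1}
-\sum_{m=1}^N\frac{c_mx^{2m}}{x^{2m-1}-1}.
\end{equation}

\subsection{Estimate of the approximation error}

We have $R(x^{2l})=0$ for $0\leq l<n$. For $l\geq n$,
Lemma~\ref{lem:size}(i) gives
\[
\prod_{i=0}^{n-1}|x^{2i}-x^{2l}|\asymp\rho^{2ln},\qquad
\prod_{k=s}^N|x^{2k+2l+1}-1|\asymp\rho^{2l(n+1)+(N+1)^2-s^2},
\]
and hence $|x^{l+1}R(x^{2l})|\asymp\rho^{s^2-(N+1)^2-(2N+1)l}$. By
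Lemma~\ref{lem:size}(ii), the term $l=n$ determines the size of $L_n$ for
large $n$. Its exponent is $n^2-4nN+O(n)$.

Applying Lemma~\ref{lem:size}(i) to \eqref{eq:b}, we also obtain
\[
|b(n,k)|\ll\rho^{k^2+s^2+(n^2+2kn)-(k-s)^2}=\rho^{n^2+2kN}\leq\rho^{n^2+2N^2}.
\]
Consequently,
\begin{equation}\label{eq:size2}
|b_n\Delta(r)-a_n|=\rho^{-(4\tau-1)n^2+O(n)},\qquad
|b_n|\leq\rho^{(2\tau^2+1)n^2+O(n)}.
\end{equation}

\subsection{Clearing denominators}

Set $D_n:=V(2N)\,(x^2;x^2)_n/C_n$.

\begin{lemma}\label{lem:integral2}
The numbers $D_na_n$ and $D_nb_n$ are integers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclotomic}(i), $(x^2;x^2)_n/C_n$ is an integer. So is
\[
\frac{(x^2;x^2)_n}{C_n}\,b(n,k)
=\pm x^{k^2+s^2}\cdot
\frac{(x^2;x^2)_n}{(x^2;x^2)_{k-s}(x^2;x^2)_{N-k}}\cdot
\frac{(x^{2k+1};x^2)_n}{C_n},
\]
since the middle factor is a Gaussian binomial coefficient and the last is an
integer by the same lemma. The only other denominators in \eqref{eq:ab} are
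the numbers $x^d-1$ with $d<2N$ odd. Each term contains at most one of them,
and each of them divides $V(2N)$.
\end{proof}

\subsection{Irrationality and irrationality measure}

Lemmas~\ref{lem:size}(i) and~\ref{lem:cyclotomic}(ii) give
$|D_n|=\rho^{\delta n^2+o(n^2)}$ with
\[
\delta=\frac{8\tau^2}{\pi^2}+1-\frac13.
\]
Here $\delta<2<4\tau-1$. In view of \eqref{eq:size2},
Lemma~\ref{lem:measure} applies with $\kappa=2\tau^2+1$ and
$\lambda=4\tau-1$. Thus $\Delta(r)$ is irrational and
\[
\mu\bigl(\Delta(r)\bigr)\leq\frac{2\tau^2+4\tau}{4\tau-5/3-8\tau^2/\pi^2}.
\]
For $\tau=1$, the right-hand side is $18\pi^2/(7\pi^2-24)$, as in
\eqref{eq:KY}. For $\tau=9/8$, it is $675\pi^2/(272\pi^2-972)$. This proves
Theorem~\ref{thm:delta} and completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
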